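# A sharp criterion for transferring the concave growth of traffic oscillations from the Lagrangian to the Euler coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract**

The standard deviation of speed grows concavely along a platoon, and a two-speed wave picture has been used to argue that this is equivalent to concave growth along the road. This paper determines when the transfer is valid. We first extend the wave picture to arbitrary waveforms and show that only one direction of the equivalence holds. We then treat the platoon and the stationary bottleneck as separate boundary value problems, for a general class of linearized stochastic car-following models and bottlenecks. In string-stable traffic, the bottleneck affects the far upstream growth through a single number $\eta\ge0$. The ratio of the Eulerian to the Lagrangian variance tends to 1, while the ratios of their slopes, curvatures and all higher differences tend to $1-\eta$. Concave growth therefore transfers if $\eta<1$ and fails if $\eta>1$. For the stochastic Intelligent Driver Model, we prove that $\eta<1$ at a speed-limit bottleneck, that $\eta=0$ at marginal stability, and that rubbernecking can give $\eta>1$. In convectively unstable traffic, the growth rate along the road strictly exceeds the platoon rate converted with the group velocity.

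## 1. Introduction

Oscillations are a persistent feature of congested traffic, and the way they grow is a standard test of car-following models. In the experiments of Jiang et al. (2014), the speed standard deviation (STD) increased concavely with the vehicle index behind a leader moving at constant speed. Treiber and Kesting (2017) reproduced this by adding acceleration noise to the Intelligent Driver Model (IDM) and the Full Velocity Difference Model (FVDM). Wang et al. (2020) derived the speed variance along a platoon for stochastic linear models and explained its concavity analytically. Vargas et al. (2024) gave conditions for the convergence of such variances along automated platoons.

Less is known about growth along the road. Tian et al. (2018) considered a periodic wave with two vehicle speeds and a constant propagation speed. They showed that the STD of vehicle $n$ equals the STD at a corresponding distance $S_n$ upstream of the bottleneck, and inferred that concavity in either coordinate system implies concavity in the other. Zheng et al. (2022) observed concave growth along the road in freeway data and in an experiment with a speed-limit bottleneck. Convective instability in the road frame, and the structures that noise sustains there, were studied by Mitarai and Nakanishi (2000) and Ward and Wilson (2011).

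A change of coordinates within one prescribed wave does not settle the matter. A platoon and a queue at a fixed bottleneck obey different boundary conditions, so they are different flows. The question is whether the same drivers produce the same growth pattern in both. To our knowledge, this has been examined only through simulations and data.

This paper answers the question for small oscillations. Our main result is that, in string-stable traffic,

$$\frac{\nabla^j(\text{variance at }S_n)}{\nabla^j(\text{variance of vehicle }n)}\longrightarrow 1-\eta\qquad(n\to\infty,\ j=1,2,\dots),$$

where $\nabla$ is the forward difference in $n$. The number $\eta$ compares the long waves emitted by the bottleneck with those sustained by the drivers. No waveform or wave speed is prescribed, the vehicles remain discrete, and reaction delays and colored noise are allowed.

Section 2 develops the theory, and Section 3 applies it to specific models. Section 4 relates the results to published observations, and Section 5 concludes.

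## 2. Theoretical investigation

### 2.1 Waves with a constant propagation speed

We begin with what kinematics alone can give. Let $y$ be the distance upstream of the bottleneck. Let the density $\rho$, speed $v$ and flow $q=\rho v$ be periodic in time and not constant. Waves moving upstream at speed $w$ cross vehicles at the rate $q+w\rho$. Equation (5) of Tian et al. (2018) states that this rate is the same in both phases of the wave. For an arbitrary waveform, the hypothesis reads

$$\rho(v+w)=r(y).$$

A phase that lasts $dt$ at location $y$ has Eulerian weight $\rho\,dt$. Its Lagrangian weight, as in their Equation (3), is $w\,dt/(v+w)$. These weights are proportional, so the whole speed distributions coincide at corresponding $y$ and $n$, where

$$n(y)=\frac1w\int_0^y r(y')\,dy'.\tag{1}$$

Now impose vehicle conservation, $\rho_t=q_y$. It gives $q_t+wq_y=0$, so $q=q(t-y/w)$ and $v=wq/(r-q)$. Let $q_1,q_2$ be the flows at two independent uniform phases, and $\bar q$ their mean. Writing the variance as half the weighted mean square difference of two speeds gives

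$$\sigma^2=\frac{w^2}{2}\Big(\frac{r}{r-\bar q}\Big)^2\,\mathbb E\,\frac{(q_1-q_2)^2}{(r-q_1)(r-q_2)}.\tag{2}$$

This is strictly decreasing in $r$. Growth therefore forces $r(y)$ to decrease, which makes $n(y)$ concave. An increasing concave function of $n$ is then concave in $y$. In the other direction, choose $r(y)$ so that $\sigma$ increases linearly in $y$. Then $y(n)$ is strictly convex, and so is $\sigma$ as a function of $n$.

**Result 1.** *For these waves, of any shape and amplitude, the Eulerian and Lagrangian speed distributions coincide. Concave growth in $n$ implies concave growth in $y$. The converse is false.*

Holding the cruising speed fixed along the road would fix $r$, and hence exclude growth. A wave with a fixed cruising speed, fixed phase durations and a deepening slow phase can thus only be an approximation. We therefore turn to the dynamics.

### 2.2 The platoon and the stationary bottleneck

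Consider a steady state with speed $v_e$ and time headway $h$. The linearized speed deviations satisfy

$$v_n=g*v_{n-1}+f*\xi_n,\tag{3}$$

where the $\xi_n$ are uncorrelated unit white noises. The kernels $g,f$ are real and causal, with Laplace transforms $G,F$. We assume the following.

**(A1)** In some half-plane $\operatorname{Re}s>c_0$ with $c_0<0$, $G$ and $F$ are analytic, $G$ has no zeros, $G(0)=1$ and $F\not\equiv0$. As $|s|\to\infty$ there, $F=O(1/|s|)$ and $s^\ell e^{t_rs}G(s)$ has a nonzero limit, for an integer $\ell\ge1$ and a reaction time $0\le t_r<h$.

**(A2)** For some $c\in(c_0,0)$, $\ e^{ch}\max_\omega|G(c+i\omega)|<1$.

**(A3)** The model is either *unstable*, meaning $\max|G(i\omega)|>1$, or *stable*, meaning $|G(i\omega)|<1$ for all $\omega\ne0$. In the stable case,

$$\Sigma_c:=\lim_{\omega\to0}\frac{|F(i\omega)|^2}{1-|G(i\omega)|^2}\in(0,\infty].$$

Assumption (A2) ensures that disturbances travel upstream. Let $T=-G'(0)$. Every stable model with $h>T$ satisfies (A2) for small $|c|$. Indeed, $|e^{hs}G(s)|$ increases with $\operatorname{Re}s$ near $s=0$, and stays away from 1 on the rest of the imaginary axis. Section 3.1 gives an unstable example.

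*The platoon.* Set $v_0=0$, and let $g_k$ have transform $FG^k$. The variance of vehicle $n$ is

$$V^L_n=(\sigma^L_n)^2=\sum_{k=0}^{n-1}E_k,\qquad E_k=\int g_k^2\,dt=\frac1{2\pi}\int|F(i\omega)|^2|G(i\omega)|^{2k}\,d\omega.\tag{4}$$

In the stable case $E_k$ decreases, so $V_n^L$ and $\sigma^L_n$ grow concavely. This is the known Lagrangian result (cf. Wang et al., 2020).

*The bottleneck.* In the linearized problem, vehicle $n$ passes the bottleneck at time $nh$. We measure location by $\tau=y/v_e$ and put $u_n(\tau)=v_n(nh-\tau)$. The term $g*v_{n-1}$ becomes $\mathcal Gu_{n-1}$, where

$$(\mathcal Gu)(\tau)=\int_0^\infty g(t)\,u(\tau-h+t)\,dt.$$

We use an exponentially weighted norm, as is customary for convective problems, and the matching transform:

$$\|u\|^2=\int|u|^2e^{2c\tau}d\tau,\qquad \hat u(s)=\int u\,e^{s\tau}d\tau.$$

The operator $\mathcal G$ multiplies $\hat u$ by $e^{hs}G(s)$. By (A2) and Plancherel's theorem, it is a strict contraction.

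Equation (3) holds for $\tau>0$. For $\tau<0$, the bottleneck may act in any linear way that treats all vehicles alike. Let $u_k^{\tau'}$ be the response of vehicle $k$ to a unit noise impulse on vehicle 0 at $\tau'>0$. Each vehicle may also suffer a random event in the bottleneck, such as rubbernecking. These events have unit variance and are uncorrelated with each other and with the noise. Let $u_k^*$ be the response to the event of vehicle 0. On the whole line,

$$u_k^{\tau'}=\mathcal Gu_{k-1}^{\tau'}+\delta_{k0}f(\tau'-\cdot)+b_k^{\tau'},\qquad u_k^*=\mathcal Gu^*_{k-1}+b_k^*,\tag{5}$$

where the terms $b$ vanish for $\tau>0$ and represent the action of the bottleneck. We require only a finite gain:

**(B)** $\ \sum_k\|u_k^{\tau'}\|\le Ce^{c\tau'}$ and $\sum_k\|u_k^*\|<\infty$.

The norm of the input $f(\tau'-\cdot)$ is itself a constant times $e^{c\tau'}$. Hence, by (5), the terms $b$ obey the same bounds. Two examples satisfy (B) by a geometric series:

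- A *non-reflecting* bottleneck has $b^{\tau'}=0$. The noise stops at $\tau=0$, and car following continues.
- At a *speed-limit* bottleneck, vehicles drive at exactly $v_e$ once they have passed. Thus $u_k^{\tau'}=1_{\tau>0}\,[\mathcal Gu^{\tau'}_{k-1}+\delta_{k0}f(\tau'-\cdot)]$ and $u^*=0$.

By superposition, the speed variance at location $\tau$ is

$$V^E(\tau)=\sigma^E(\tau)^2=\int_0^\infty\sum_ku_k^{\tau'}(\tau)^2\,d\tau'+\sum_ku_k^*(\tau)^2.\tag{6}$$

At this order in the amplitude, weighting by time, density or flow gives the same variance.

### 2.3 The mapping between the two descriptions

Put $\varphi(s)=hs+\log G(s)$ with $\varphi(0)=0$. By (A2), there are $c'\in(c,0)$ and $\delta>0$ such that $\operatorname{Re}\varphi\le-\delta$ for $c\le\operatorname{Re}s\le c'$. By (A1) and Cauchy's estimate, as $|s|\to\infty$ in $\operatorname{Re}s\ge c$,

$$\varphi(s)=(h-t_r)s-\ell\log s+O(1),\qquad\varphi'(s)\to h-t_r.\tag{7}$$

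For $\operatorname{Re}p>-\delta$, compare $\varphi(s)-p$ with $(h-t_r)(s-c)-1$. Both have negative real part on $\operatorname{Re}s=c$, and their ratio tends to 1 on large arcs. By the argument principle, $\varphi(s)=p$ has exactly one root $Z(p)$ with $\operatorname{Re}s>c$. This root is simple, analytic in $p$, and lies in $\operatorname{Re}s>c'$. For $\operatorname{Re}p\ge0$, (7) shows that $1/\varphi'(Z(p))$ is bounded and

$$h\operatorname{Re}Z(p)\ge\log(1+|p|)-C.\tag{8}$$

Define

$$z(\theta)=Z(i\theta),\qquad a(\theta)=\operatorname{Re}z(\theta),\qquad \alpha=-\min_\theta a,\qquad\beta=\min_{|\theta|\ge\pi}a.$$

An oscillation of angular frequency $\theta/h$ at a detector is experienced by the drivers at the complex frequency $z(\theta)$. Its amplitude along the road is proportional to $e^{-a(\theta)\tau}$.

We have $z(0)=0$. The real function $\varphi$ passes from negative to positive values at this unique simple zero, so

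$$\Delta:=\varphi'(0)=h-T>0.$$

Long waves therefore reach vehicle $n$ at the distance $S_n=nv_e\Delta$. This is the location used by Tian et al. (2018), with $w$ equal to the kinematic wave speed.

We next prove the expansion on which the analysis rests. Let $b$ vanish for $\tau>0$, with $\|b\|<\infty$, and write $\theta_j=\theta+2\pi j$. Then, for $\tau\ge2h$,

$$\sum_{k\ge0}e^{-ik\theta}(\mathcal G^kb)(\tau)=\sum_{j\in\mathbb Z}B(i\theta_j),\qquad B(p)=\frac{\hat b(Z(p))}{\varphi'(Z(p))}\,e^{-\tau Z(p)}.\tag{9}$$

To see this, note that $|\hat b|\le C\|b\|$ on $\operatorname{Re}s\ge c'$ by the Cauchy–Schwarz inequality. For $k\ge1$, inversion gives

$$(\mathcal G^kb)(\tau)=\frac1{2\pi i}\int_{\operatorname{Re}s=c'}\hat b(s)\,e^{k\varphi(s)-s\tau}ds.$$

Move the contour to the curve $s=z(\theta)$. By (7), the horizontal connecting segments at large height have length $O(\log|s|)$, and $\operatorname{Re}\varphi\le0$ on them. The integrand there is at most $C|G(s)|e^{-(\tau-h)\operatorname{Re}s}=O(1/|s|)$, so their contribution vanishes. Hence

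$$(\mathcal G^kb)(\tau)=\frac1{2\pi}\int_{\mathbb R}B(i\theta)e^{ik\theta}d\theta.$$

By (8), $B(p)=O(|p|^{-2})$ in the right half-plane. Closing the contour there shows that the last integral is zero for $k\le0$. Since $b(\tau)=0$, the two sides of (9) have the same Fourier coefficients. Both are continuous in $\theta$, which proves (9).

Now multiply (5) by $e^{-ik\theta}$, sum over $k$, and invert $1-e^{-i\theta}\mathcal G$. Parseval's identity turns (6) into

$$V^E(\tau)=\frac1{2\pi}\int_{-\pi}^{\pi}\Big[\int_0^\infty|K_\theta(\tau-\tau')+L_\theta^{\tau'}(\tau)|^2d\tau'+|L^*_\theta(\tau)|^2\Big]d\theta.\tag{10}$$

Here $K_\theta$, $L^{\tau'}_\theta$ and $L_\theta^*$ denote the left side of (9) with $b$ equal to $f(-\cdot)$, $\sum_ke^{-ik\theta}b_k^{\tau'}$ and $\sum_ke^{-ik\theta}b_k^*$, respectively. We have $\|K_\theta\|\le C$. For $\tau\ge2h$, (9) gives

$$K_\theta(\tau)=\sum_jA(\theta_j)e^{-\tau z(\theta_j)},\qquad L_\theta^{\tau'}(\tau)=\sum_j\lambda^{\tau'}(\theta_j)e^{-\tau z(\theta_j)},\tag{11}$$

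and likewise for $L^*_\theta$ with coefficients $\lambda^*$. All coefficients are continuous in $\theta$, and

$$A=\frac{F(z)}{\varphi'(z)}\in L^2\cap L^\infty,\qquad|\lambda^{\tau'}|\le Ce^{c\tau'},\qquad|\lambda^*|\le C.$$

Finally, (8) gives

$$\sum_{j\ne0}e^{-\tau a(\theta_j)}\le Ce^{-\beta\tau}\qquad(|\theta|\le\pi,\ \tau\ge2h).\tag{12}$$

Two cases can be read off at once. First, take a non-reflecting bottleneck without random events. Its variance is

$$V^0(\tau)=\int_{-\infty}^\tau E(x)\,dx,\qquad E(x)=\sum_{k\ge0}g_k(kh-x)^2=\frac1{2\pi}\int_{-\pi}^\pi|K_\theta(x)|^2d\theta.$$

By (11), (12) and the triangle inequality,

$$\sqrt{E(\tau)}=\sqrt{D(\tau)}+O(e^{-\beta\tau}),\qquad D(\tau)=\frac1{2\pi}\int_{\mathbb R}|A|^2e^{-2a\tau}d\theta.\tag{13}$$

Since $D=O(e^{2\alpha\tau})$, the condition $\beta>\alpha$ gives $V^0=W+O(e^{-(\beta-\alpha)\tau})$ for a primitive $W$ of $D$. Where $W>0$, the curvature of $\sqrt W$ has the sign of $2WW''-W'^2$. The derivative of this expression is $2WD''>0$.

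Second, suppose that the drivers are noise-free, so that only $L^*$ remains in (10). The same estimate gives (13) with $V^E$ in place of $E$ and $\lambda^*$ in place of $A$. The resulting integral is log-convex in $\tau$ by Hölder's inequality, so its square root is convex.

**Result 2.** *Let $\tau\ge2h$. With noise-free drivers and any bottleneck satisfying (B), $\sigma^E$ equals a convex function up to $O(e^{-\beta\tau})$. With driver noise only, a non-reflecting bottleneck and $\beta>\alpha$, the variance equals $W$ up to $O(e^{-(\beta-\alpha)\tau})$. The profile $\sqrt W$ has at most one inflection point, from concave to convex.*

### 2.4 String-stable traffic

Apply the maximum principle to $e^{\varphi}$ on the strip $c\le\operatorname{Re}s\le0$. It shows that $\operatorname{Re}\varphi<0$ there, except at $s=0$. Thus $a(\theta)>0$ for $\theta\neq0$, and $\beta>\alpha=0$.

Fix $0<\varepsilon<\min(\beta,|c|)$, and let $J=\{\theta:a(\theta)\le\varepsilon\}\subset(-\pi,\pi)$. Uniformly for $|\theta|\le\pi$, Equations (11) and (12) and the bound on $\|K_\theta\|$ give

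$$K_\theta(x)=Ae^{-xz}1_{x>0}+\tilde K_\theta(x),\qquad\int|\tilde K_\theta(x)|^2e^{2\varepsilon|x|}dx\le C,$$

$$L^{\tau'}_\theta(\tau)=\lambda^{\tau'}e^{-\tau z}+O(e^{c\tau'-\beta\tau}),\qquad L_\theta^*(\tau)=\lambda^*e^{-\tau z}+O(e^{-\beta\tau}).$$

Expand the square in (10). The term $|K|^2$ gives $V^0$. The remaining terms are treated as follows.

- The remainders of $L^{\tau'}$ and $L^*$ contribute $O(e^{-\beta\tau})$.
- The cross term with $\tilde K$ is at most $C\int_0^\infty|\tilde K_\theta(\tau-\tau')|e^{c\tau'}d\tau'$. This is $O(e^{-\varepsilon\tau})$, by the Cauchy–Schwarz inequality and $\tau\le|\tau-\tau'|+\tau'$.
- For $\theta\notin J$, each leading term is $O(e^{-a\tau})=O(e^{-\varepsilon\tau})$.
- For $\theta\in J$, the leading cross term is $2e^{-2a\tau}\operatorname{Re}\int_0^\tau Ae^{\tau'z}\,\overline{\lambda^{\tau'}}\,d\tau'$. Extending the integral to infinity changes this by $O(e^{c\tau})$.

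Consequently,

$$V^E=V^0+\frac1{2\pi}\int_J\Psi e^{-2a\tau}d\theta+O(e^{-\varepsilon\tau}),\tag{14}$$

$$\Psi(\theta)=|\lambda^*|^2+\int_0^\infty\Big(|\lambda^{\tau'}|^2+2\operatorname{Re}\big(Ae^{\tau'z}\,\overline{\lambda^{\tau'}}\big)\Big)d\tau'.$$

The function $\Psi$ is continuous on $J$ by dominated convergence. In the primitive of $D$, frequencies outside $J$ contribute a constant plus $O(e^{-2\varepsilon\tau})$. Therefore

$$V^E(\tau)=\text{const}+\frac1{2\pi}\int_JP(\theta)\,\frac{1-e^{-2a\tau}}{2a}\,d\theta+O(e^{-\varepsilon\tau}),\qquad P=|A|^2-2a\Psi.\tag{15}$$

The set $J$ shrinks to $\{0\}$ as $\varepsilon\to0$, so the sign of $P$ near zero decides the growth pattern. Define the *bottleneck number*

$$\eta=\frac{\Delta\,\Psi(0)}{\Sigma_c},\tag{16}$$

with $\eta=0$ if $\Sigma_c=\infty$. If $\Sigma_c<\infty$, then $F(0)=0$ and hence $A(0)=0$. In that case

$$\eta=\frac{(X^*)^2+\int_0^\infty X(\tau')^2d\tau'}{\Delta\,\Sigma_c}\ge0,\qquad X(\tau')=\sum_k\int b_k^{\tau'}d\tau,\quad X^*=\sum_k\int b_k^*\,d\tau.\tag{17}$$

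The numerator is the variance, per vehicle, of the net displacement that the bottleneck imposes on the queue.

By analyticity, $1-|G(i\omega)|^2\sim\kappa\omega^{2m}$ for some $\kappa>0$ and integer $m\ge1$. Write $z=a+i\omega$. As $\theta\to0$, we have $d\theta/d\omega\to\Delta$ and

$$0=\operatorname{Re}\varphi(z)=\log|G(i\omega)|+a\,(\Delta+o(1)).$$

It follows that $a=o(\omega)$, that $|F(z)|\sim|F(i\omega)|$, and that

$$2a\Delta\sim1-|G(i\omega)|^2,\qquad\Delta^2P=|F(i\omega)|^2\,(1-\eta+o(1)).\tag{18}$$

For $j\ge1$, Equations (4) and (15) give

$$(-1)^{j-1}\nabla^jV_n^L=\frac1{2\pi}\int|F|^2(1-|G|^2)^{j-1}|G|^{2n}d\omega,$$

$$(-1)^{j-1}\nabla^jV^E(n\Delta)=\frac1{2\pi}\int_JP\,\frac{(1-e^{-2a\Delta})^j}{2a}\,e^{-2a\Delta n}d\theta+O(e^{-\varepsilon\Delta n}).$$

Both integrals concentrate at zero. By (18), both exponents are $-n\kappa\omega^{2m}(1+o(1))$, and the prefactors of $d\omega$ have limiting ratio $1-\eta$. Laplace's method shows that the first integral is asymptotic to a positive multiple of a power of $n$, and that the ratio of the two tends to $1-\eta$.

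The variances themselves have limiting ratio 1. If $\sum E_k<\infty$, both tend to this sum, by (14) and $\int E=\sum E_k$. Otherwise (4) forces $\Sigma_c=\infty$, so $\eta=0$, and the claim follows by summing the case $j=1$.

Finally, let $\eta\ne1$. Choose $\varepsilon$ so small that $P$ has the sign of $1-\eta$ on $J\setminus\{0\}$. The integral in (15) is then increasing and concave for $\eta<1$, and decreasing for $\eta>1$. Its first and second differences, with any fixed step, decay like powers of $\tau$ and so dominate the remainder. Taking the square root preserves monotonicity and concavity. We have proved the main result.

**Result 3.** *For a stable model satisfying (A1)–(A3) and any bottleneck satisfying (B),*

$$\lim_{n\to\infty}\frac{\sigma^E(n\Delta)}{\sigma_n^L}=1,\qquad\lim_{n\to\infty}\frac{\nabla^jV^E(n\Delta)}{\nabla^jV^L_n}=1-\eta\quad(j\ge1).\tag{19}$$

*On any row of equally spaced detectors, beyond a finite distance from the bottleneck, $\sigma^E$ is strictly increasing and strictly concave if $\eta<1$. It is strictly decreasing there if $\eta>1$. In both cases $\sigma_n^L$ grows concavely.*

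The region next to the bottleneck cannot be included in general. Take $\dot v_n=v_{n-1}-v_n+\xi_n$ with $h=2$, and consider $V^0$. Here $g_k(t)=t^ke^{-t}/k!$, so $g_k'(2k)=-g_k(2k)/2$ for $k\ge1$, and $E'(0^+)=E(0^+)$. Stirling's bound gives $E(0^+)\le\sum_{k\ge1}(2/e)^{2k}/(2\pi k)<1$. Also $V^0(0)\ge E_0=1/2$. Hence $2V^0E'-E^2>0$ at $0^+$, and $\sigma^E$ is strictly convex there although $\eta=0$.

### 2.5 String-unstable traffic

Let $\mu(x)=\log\max_\omega|G(x+i\omega)|$, which is convex by the three-lines theorem. Equation (4) gives $n^{-1}\log\sigma_n^L\to\mu(0)>0$.

The function $\mu(x)+hx=\max_\omega\operatorname{Re}\varphi(x+i\omega)$ is negative at $c$ and positive at 0. Its first zero is the leftmost abscissa of the curve $z(\theta)$. Thus $\alpha$ is the unique solution in $(0,|c|)$ of

$$\mu(-\alpha)=\alpha h.\tag{20}$$

Equations (8), (10) and (11) give $V^E\le Ce^{2\alpha\tau}$. For a lower bound, we must exclude cancellation by the bottleneck.

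The function $a$ is real analytic and tends to infinity, so it is not periodic. For almost every $\theta$, the numbers $a(\theta_j)$ are therefore distinct, and all $A(\theta_j)$ are nonzero. Let $\vartheta$ be the $\theta_j$ with the smallest value of $a$. By (11), as $\tau\to\infty$,

$$e^{\tau z(\vartheta)}\big[K_\theta(\tau-\tau')+L_\theta^{\tau'}(\tau)\big]\to A(\vartheta)e^{\tau'z(\vartheta)}+\lambda^{\tau'}(\vartheta).$$

This limit is nonzero for all large $\tau'$, because $a(\vartheta)>c$. For any $\alpha'<\alpha$, we have $a(\vartheta)<-\alpha'$ on a set of $\theta$ of positive measure. Fatou's lemma in (10) then gives $e^{-2\alpha'\tau}V^E(\tau)\to\infty$.

To compare the two rates, let $\omega_*$ maximize $|G(i\omega)|$, and let $T_*=-\operatorname{Re}(G'/G)(i\omega_*)$ be its group delay. We have $\mu(x)\ge\log|G(x+i\omega_*)|$, with equality at $x=0$. Convexity therefore gives $\mu(-\alpha)\ge\mu(0)+\alpha T_*$. Equality would make $\mu$ affine on $[-\alpha,0]$. The nonconstant function $G(s)e^{T_*s}$ would then attain its maximum modulus inside that strip, which is impossible. With (20), this yields the following.

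**Result 4.** *For an unstable model satisfying (A1) and (A2), and any bottleneck satisfying (B),*

$$\lim_{\tau\to\infty}\frac{\log\sigma^E(\tau)}{\tau}=\alpha,\qquad\alpha\,(h-T_*)>\mu(0)=\lim_{n\to\infty}\frac{\log\sigma^L_n}n.\tag{21}$$

*Neither STD is eventually concave. At the location $\tau=n(h-T_*)$, where the dominant wave group meets vehicle $n$, the ratio $\sigma^E/\sigma_n^L$ diverges exponentially.*

Converting growth rates with the group velocity is the approximation of Gaster (1962) in hydrodynamics. In the present setting it always underestimates the growth along the road.

## 3. Application to car-following models

### 3.1 The IDM and the FVDM

Let $k_1>0$, $k_2\ge0$ and $-k_3<0$ be the derivatives of the acceleration with respect to the gap, the relative speed and the vehicle's own speed. Then

$$G=\frac NM,\qquad N=k_1+k_2s,\qquad M=s^2+(k_2+k_3)s+k_1,\qquad T=\frac{k_3}{k_1},$$

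$$|M(i\omega)|^2-|N(i\omega)|^2=\omega^2(\omega^2+\Lambda),\qquad\Lambda=k_3^2+2k_2k_3-2k_1.$$

The conditions on $G$ in (A1) hold, and the model is stable exactly when $\Lambda\ge0$. We consider congested states, $h>T$.

Assumption (A2) also covers relevant unstable states. The IDM parameters of Tian et al. (2018) at 10 km/h give $(k_1,k_2,k_3,h)\approx(0.226,0.285,0.363,4.12)$ in SI units, so $\Lambda<0$. On the line $\operatorname{Re}s=c=-0.1$,

$$|M|^2-e^{2ch}|N|^2\approx\omega^4-0.179\,\omega^2+0.012>0.$$

Without driver noise, Result 2 gives a convex profile up to the stated remainder. This agrees with the convex initial growth that those authors found in their deterministic simulations.

### 3.2 The stochastic IDM

White acceleration noise of intensity $Q$ gives $F=\sqrt Q\,s/M$. Everything below applies equally to the stochastic FVDM. For $\Lambda\ge0$,

$$V_n^L=\frac Q{2\pi}\int\frac{1-|G(i\omega)|^{2n}}{\omega^2+\Lambda}\,d\omega,\qquad\Sigma_c=\frac Q\Lambda.\tag{22}$$

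*Marginal stability.* If $\Lambda=0$, then $\eta=0$ for every bottleneck. Here $|G|^{-2}=1+\omega^4/(k_1^2+k_2^2\omega^2)$. Rescaling $\omega$ by $n^{-1/4}$ in (22) and using dominated convergence gives $V_n^L\sim Q\,\Gamma(3/4)\,n^{1/4}/(\pi\sqrt{k_1})$. By (19),

$$\sigma^E\sim\Big(\frac{Q\,\Gamma(3/4)}{\pi\sqrt{k_1}}\Big)^{1/2}\Big(\frac y{v_e\Delta}\Big)^{1/8}.\tag{23}$$

*Rubbernecking.* Let $\Lambda>0$. Suppose that each driver loses a random distance $Y$ in a non-reflecting bottleneck and does not recover it. Then $X=0$ and $(X^*)^2=\operatorname{Var}Y$, so

$$\eta=\frac{\Lambda\operatorname{Var}Y}{Q\,\Delta}.\tag{24}$$

*Speed limit.* Let $\Lambda>0$, so that $m=1$ and $\kappa=\Lambda/k_1^2$. This bottleneck has no randomness of its own. However, it freezes the gap error of each passing vehicle and thereby emits long waves. We compute their strength by the root method used for the waiting-time equation of Lindley (1952).

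The sums $U=\sum_ku_k^{\tau'}$ and $b=\sum_kb_k^{\tau'}$ satisfy

$$U=\mathcal GU+f(\tau'-\cdot)+b.$$

Since $U$ vanishes for $\tau<0$, we have for $t>0$

$$b(-t)=-f(\tau'+t)-\int_0^\infty g(h+t+x)U(x)\,dx.$$

The operator $M(d/dt)$ annihilates $f$ and $g$ on the positive axis, so it annihilates $b(-t)$. Hence $\hat b=\Pi/M$ for a polynomial $\Pi$ of degree at most one. Taking transforms gives

$$(M-Ne^{hs})\,\hat U(s)=\sqrt Q\,s\,e^{\tau's}+\Pi(s).$$

This identity extends from $\operatorname{Re}s=c$ to $\operatorname{Re}s<c$, where $\hat U$ is analytic.

By (A2) and Rouché's theorem, $M-Ne^{hs}$ has exactly two zeros $s_1,s_2$ in that half-plane. The right side must vanish at both, which determines $\Pi$. Thus

$$X(\tau')=\frac{\Pi(0)}{k_1}=\frac{\sqrt Q\,s_1s_2}{k_1}\,\frac{e^{s_1\tau'}-e^{s_2\tau'}}{s_1-s_2},$$

with the usual limit at a double zero. Put $T_b=-1/s_1-1/s_2$. Then $\int_0^\infty X^2d\tau'=Q/(2k_1^2T_b)$, and (17) yields

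$$\eta=\frac{\kappa}{2\Delta T_b}.\tag{25}$$

It remains to bound $T_b$. The entire function

$$R(s)=\frac{Ne^{hs}-M}{s(s-s_1)(s-s_2)}$$

has no zeros in $\operatorname{Re}s\le0$, since $\operatorname{Re}\varphi<0$ on the strip $c\le\operatorname{Re}s\le0$ except at the simple zero $s=0$. At infinity in the left half-plane, $R(s)\sim-1/s$ and $e^{hs}R(-s)=O(1/|s|)$.

The function $I(s)=e^{hs}R(-s)/R(s)$ is therefore bounded and analytic there, and it has modulus 1 on the imaginary axis. The Phragmén–Lindelöf principle gives $|I|\le1$. Since $I(0)=1$, we get $I'(0)\ge0$, that is, $R'(0)/R(0)\le h/2$.

Near zero, $Ne^{hs}-M=M(e^\varphi-1)$ and $\varphi=\Delta s+\kappa s^2/2+O(s^3)$. The last inequality thus reads

$$\frac{k_2+k_3}{k_1}+\frac\kappa{2\Delta}+\frac\Delta2-T_b\le\frac h2.$$

Substituting this into (25), with $h-\Delta=k_3/k_1$, gives

$$0<\eta\le\frac{\Lambda}{\Lambda+\Delta\,k_1(2k_2+k_3)}<1.\tag{26}$$

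Together with Results 3 and 4, this proves the following.

**Result 5.** *Consider these models under (A2). Upstream of a speed-limit bottleneck, the STD is eventually increasing and concave, in the sense of Result 3, if and only if it is so along the platoon. Both hold exactly when $\Lambda\ge0$. At $\Lambda=0$, the transfer and the growth law (23) hold for every bottleneck satisfying (B). For $\Lambda>0$, the transfer fails at the rubbernecking bottleneck whenever $\operatorname{Var}Y>Q\Delta/\Lambda$.*

### 3.3 The 2D-IDM

In the two-dimensional IDM of Jiang et al. (2014), the desired time gap is redrawn at random. In continuous time, with renewal rate $\gamma$, its covariance is proportional to $e^{-\gamma|t|}$. For a narrow range of time gaps, linearization gives (3) with

$$F=\frac\gamma{s+\gamma}\,\frac{\sqrt Q\,s}M$$

for a suitable $Q$. The value of $\Sigma_c$ is unchanged.

An impulse at $\tau'$ now acts as a superposition of white-noise impulses at $\tau''<\tau'$, with density $\gamma e^{-\gamma(\tau'-\tau'')}$. At a speed-limit bottleneck, those with $\tau''<0$ contribute nothing to $X$, because $F(0)=0$. The function $X$ of Section 3.2 is thus convolved with a probability density, which cannot increase its $L^2$ norm. Hence (26) and Result 5 also hold for the linearized 2D-IDM, with $c>-\gamma$ in (A2).

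## 4. Relation to empirical findings

No new data or simulations are reported here. Treiber and Kesting (2017) obtained their best agreement with platoon experiments near marginal stability. At marginal stability, Result 5 makes the far upstream growth independent of the bottleneck. This is consistent with the concave profiles that Zheng et al. (2022) found at different kinds of bottlenecks. Their speed-limit experiment is the setting idealized in (25).

These observations do not test the linear theory quantitatively. In the US-101 data of Tian et al. (2018), for example, the STD is already 3 m/s just upstream of the bottleneck. A direct test would use the same drivers in both scenarios at small amplitude, and compare the ratio of the variance increments with $1-\eta$.

## 5. Conclusion

The transfer of concave growth from a platoon to the road depends on the bottleneck as well as on the drivers. The kinematic argument extends to arbitrary waveforms, but it gives an implication in one direction only. In string-stable linear dynamics, the bottleneck number $\eta$ decides the transfer, with a sharp threshold at 1. It also fixes the limiting ratio of all differences of the two variance profiles. For the stochastic models examined, a speed limit always lies below the threshold, whereas rubbernecking can exceed it. In convectively unstable traffic, the two growth rates obey the strict inequality (21).

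Results 2–5 concern the linearized dynamics of identical drivers on one lane. We have not quantified the distance beyond which Result 3 gives concavity, and the borderline case $\eta=1$ requires higher-order terms. Nonlinear saturation remains outside the present theory.
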